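# On the Heat Transfer between Rigid Plates at Small Prandtl Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We discuss how large the Nusselt number can be in a two-dimensional Rayleigh–Bénard cell with no-slip plates. For $Pr\le1$ the known rigorous bounds have the exponent $1/2$ and do not decrease with $Pr$. We prove that every steady flow satisfies $Nu\lesssim Ra^{2/5}+Ra^{7/11}Pr^{2/11}$, up to a logarithm in the second term, with no assumption on its boundary layers or streamlines. This lowers the exponent when $Pr$ is smaller than $Ra^{-3/4}$ by a power of $Ra$, and gives $Nu\lesssim Ra^{2/5}$ as $Pr\to0$. Time-dependent flows obey the same bound with one more term, which measures their acceleration.

## I. Introduction

The subject of this paper is the dependence of the Nusselt number $Nu$ on the Rayleigh number $Ra$ and the Prandtl number $Pr$. Benzi, Toschi and Tripiccione [1] explained the law $Nu\sim Ra^{2/7}$ of Castaing et al. [2] by identifying the thickness of the thermal boundary layer with a Bolgiano dissipation length. Like the theories in [2,3], their argument rests on an assumption about the flow near the plates. They found numerically that no-slip and free-slip plates give the same exponent, and they expected a later transition to Kraichnan's exponent $1/2$ [4]. They left the dependence on $Pr$ open, remarking that the data for $Pr<1$ suggest a small positive exponent.

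It is natural to ask how much of this picture follows from the equations alone. For free-slip plates in two dimensions, Ding, Jin, Li and Wen [5] have recently proved $Nu\lesssim Ra^{2/5}$. For rigid plates and $Pr\le1$ we know of no published bound with an exponent below $1/2$, even for steady flows, and of none that decreases with $Pr$.

Here we prove such a bound. At small $Pr$ the vorticity created by the walls cannot vary much inside closed streamlines. Together with the no-slip condition, this forces the velocity to keep growing away from the plate. Strong motion inside the thermal boundary layer then dissipates more energy than buoyancy supplies.

The result has definite limits. It is two-dimensional, the aspect ratio is fixed, and it improves on $Ra^{1/2}$ only for very small $Pr$ and for flows whose acceleration is not too large. It gives no improvement for turbulent convection at $Pr\simeq1$.

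Section II states the problem and the theorem, and Section III reviews earlier bounds. Section IV controls the vorticity inside closed streamlines. Section V, which contains the main step, estimates the velocity in the thermal boundary layer and completes the proof. Conclusions follow in Section VI.

## II. The Problem

We take the cell $\Omega=(0,\Gamma)\times(0,1)$ and write $\sigma=Pr$. In thermal diffusion units, the velocity $\mathbf v=(u,w)$ and the temperature $T$ satisfy

$$
\sigma^{-1}(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v)+\nabla p=\Delta\mathbf v+Ra\,T\hat z,\qquad
\partial_tT+\mathbf v\cdot\nabla T=\Delta T,\qquad \nabla\cdot\mathbf v=0. \tag{1}
$$

On the plates $\mathbf v=0$, with $T=1$ at $z=0$ and $T=0$ at $z=1$. The side walls are adiabatic and impermeable. They are either both no-slip or both free-slip, the latter being the choice made in [1].

We consider the usual strong solutions. For $t>0$ they are smooth inside $\Omega$, with $\mathbf v\in H^2(\Omega)$ and $\partial_t\mathbf v\in L^2(\Omega)$. We assume $0\le T\le1$, which is preserved by the maximum principle and is automatic for steady flows. The symbol $\lesssim$ hides a constant that depends only on $\Gamma$.

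Let $\langle F\rangle=\limsup_{t\to\infty}t^{-1}\int_1^{1+t}F$, and define

$$
Nu=1+\frac1\Gamma\Big\langle\int_\Omega wT\Big\rangle,\qquad
a(t)=\sigma^{-1}\|\partial_t\mathbf v\|_{L^2(\Omega)},\qquad A^2=\langle a^2\rangle .
$$

Up to a factor $\Gamma^{1/2}$, the ratio $A/Ra$ is the root mean square Eulerian acceleration in units of the buoyancy acceleration $\alpha g\Delta T$. For steady flows $A=0$.

We write $\mathbf v=\nabla^\perp\psi=(-\psi_z,\psi_x)$ with $\psi=0$ on $\partial\Omega$, and we set

$$
\omega=\Delta\psi,\qquad E(t)=\int_\Omega|\nabla\mathbf v|^2=\int_\Omega\omega^2 .
$$

We use two standard relations [7,9]:

$$
\langle E\rangle=\Gamma\,Ra\,(Nu-1),\qquad
Nu\le\frac1\delta+\frac1{\Gamma\delta}\Big\langle\int_0^\delta\!\!\int_0^\Gamma|w|\,dx\,dz\Big\rangle\quad(0<\delta\le1). \tag{2}
$$

The first is the energy balance. The second follows by averaging over $0<z<\delta$ the mean heat flux, which is the same at every height. Since $\int|w|\,dx\le(\Gamma zE)^{1/2}$, the choice $\delta=2/Nu$, when $Nu\ge2$, gives the classical bound

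$$
Nu\lesssim Ra^{1/2}\qquad(Ra\ge1). \tag{3}
$$

We can now state the result.

**Theorem.** *Let $Ra\ge1$ and $0<Pr\le1$. Every solution satisfies*

$$
Nu\lesssim Ra^{2/5}+Ra^{7/11}Pr^{2/11}\Big[\log\Big(2+\frac{Ra}{Pr}\Big)\Big]^{4/11}+\big(Ra\,A^2\big)^{1/7}. \tag{4}
$$

## III. Review of known bounds on heat transport

The bound (3) is due to Howard [6] and to Doering and Constantin [7]. The optimal background-field calculation of Plasting and Kerswell [8] gives the asymptotic prefactor $0.026$, independently of $Pr$. For rigid plates Choffrut, Nobili and Otto [9] proved

$$
Nu\lesssim(Ra\log Ra)^{1/3}+(Ra\log Ra/Pr)^{1/2},
$$

which improves on (3) only at large $Pr$. They point out that (3) misses Spiegel's prediction $Nu\sim(Ra\,Pr)^{1/2}$ at small $Pr$.

For free-slip plates in two dimensions, Whitehead and Doering [10] obtained the exponent $5/12$ from the enstrophy balance. Ding et al. [5] reached $2/5$ by combining the fourth moment of the vorticity with the maximum principle for $T$. Both proofs need $\omega=0$ on the plates. A rigid plate is a source of vorticity, and its contribution to these balances is not controlled.

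Steadiness does not remove the difficulty by itself. Tobasco and Doering [11] constructed steady, incompressible, no-slip velocity fields that respect the energy balance and carry a flux of order $Ra^{1/2}/\log^2Ra$. A gain of a power must therefore use more of the momentum equation. Actual steady rolls have been computed at large $Ra$ in [12], and for $Pr$ down to $10^{-3}$ by Clever and Busse [13]. The latter found that, sufficiently far above onset, the heat flux depends little on $Pr$. One should therefore expect a term independent of $Pr$ in (4).

Our proof draws on several earlier ideas.

- The homogenization of vorticity inside closed streamlines is the Prandtl–Batchelor principle [14]. See [15] for recent results in the inviscid limit, and [16] for oscillation estimates on passive scalars in cellular flows.
- Following the Bernoulli head along level curves of the vorticity is a method used by Amick [17].
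- Using $0\le T\le1$ to penalize large vorticity is the mechanism behind the exponent $2/5$ in [5].
- Weights of Hardy type were used at infinite $Pr$ by Doering, Otto and Reznikoff [18].

The estimates needed here are proved below.

## IV. Vorticity inside closed streamlines

In this section the time is fixed. We introduce

$$
\mathbf f=Ra\,T\hat z-\sigma^{-1}\partial_t\mathbf v,\qquad
\mathbf J=\nabla^\perp\omega+\mathbf f,\qquad F^2=1+\int_\Omega|\mathbf f|^2\lesssim Ra^2+a^2 .
$$

The momentum equation reads

$$
\nabla\big(\sigma p+\tfrac12|\mathbf v|^2\big)=\omega\nabla\psi+\sigma\mathbf J .
$$

Hence, for any closed curve in $\Omega$ and any constant $c$,

$$
\oint(\omega-c)\,d\psi=-\sigma\oint\mathbf J\cdot d\mathbf x . \tag{5}
$$

We also need a crude bound on $\nabla\omega$. The Stokes problem in $\Omega$ satisfies $\|\mathbf v\|_{H^2}\lesssim\|{-\Delta\mathbf v}+\nabla p\|_{L^2}$. For rigid side walls this is the estimate for convex polygons in [19]. For free-slip side walls it follows by reflection to a periodic channel. Ladyzhenskaya's inequality gives $\|\mathbf v\cdot\nabla\mathbf v\|_{L^2}\lesssim E^{3/4}\|\mathbf v\|_{H^2}^{1/2}$, and therefore

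$$
\int_\Omega|\nabla\omega|^2\lesssim F^2+\sigma^{-4}E^3 . \tag{6}
$$

This bound will enter only through a logarithm.

### A. Closed and open contours

By a *contour* we mean a component of $\{\omega=c\}$, where $c$ is a regular value of $\omega$ in $\Omega$. A contour is either *closed*, that is, a Jordan curve, or *open*, in which case it leaves every compact subset of $\Omega$. By Sard's theorem, almost every point where $\nabla\omega\neq0$ lies on a contour.

On a closed contour the left side of (5) vanishes. The vector $\nabla^\perp\omega$ is tangent to the contour and keeps its orientation, so $\oint|\nabla\omega|\,ds\le\oint|\mathbf f|\,ds$.

For $W\ge0$, let $\mathcal C_W$ be the union of the closed contours with $|c|>W$. The coarea formula gives $\int_{\mathcal C_W}|\nabla\omega|^2\le\int_{\mathcal C_W}|\mathbf f||\nabla\omega|$. Thus

$$
\int_{\mathcal C_W}|\nabla\omega|^2\le\int_{\{|\omega|>W\}}|\mathbf f|^2\le\frac{2Ra^2E}{W^2}+2a^2, \tag{7}
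$$

where the last step, for $W>0$, uses $0\le T\le1$ and Chebyshev's inequality.

The closed contours are thus controlled by the force. The open ones end on the walls and require a different argument.

### B. Cores

We call $m>0$ *admissible* if $\pm m$ are regular values of $\psi$. The set $\{|\psi|=m\}$ is then a finite union of disjoint closed streamlines. The closed discs bounded by the outermost of them are the *cores* at level $m$.

Their union $\mathcal K(m)$ contains $\{|\psi|\ge m\}$. If $m'>m$, each core at level $m'$ lies in the interior of a core at level $m$. A core may contain any number of eddies of either sign.

For a core $K$, let $I_K$ be the smallest closed interval containing the values of $\omega$ on the open contours that meet $K$. It is empty if there are none. We define

$$
q(m)=\max_K|I_K|,\qquad D(m)=F^2+\int_{\mathcal K(m)}|\nabla\omega|^2,\qquad j(m)=\int_{\{|\psi|=m\}}|\mathbf J|\,ds .
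$$

We put $\mathcal K(0)=\Omega$, and $q(m)=0$ if there are no cores. Note that $\int_{\mathcal K(m)}|\mathbf J|^2\le2D(m)$.

**Proposition 1.** *For every $\mathcal E\ge\max(1,E)$ there is an admissible level $M$ such that*

$$
M\lesssim\sigma^{1/2}\mathcal E^{1/4}\log(2+\mathcal E/\sigma),\qquad q(M)^2\lesssim\sigma^{1/2}\mathcal E^{-1/4}F^2 . \tag{8}
$$

*Proof.* **Step 1.** We first show that, for admissible $m_1<m_2$ with $q(m_2)>0$,

$$
(m_2-m_1)\,q(m_2)\lesssim\sigma\Big[\frac{D(m_1)}{q(m_2)}+j(m_1)+j(m_2)\Big]. \tag{9}
$$

Let $K$ be a core at level $m_2$ with $|I_K|=q(m_2)=:q$. Let $K_1$ be the core at level $m_1$ that contains it. Choose points $P,P'\in K$ on open contours, with $\omega(P')-\omega(P)\ge q/2$.

We claim that every regular value $c$ between $\omega(P)$ and $\omega(P')$ is taken on an open contour that meets $K$. Suppose not. The contours at level $c$ that meet $K$ are then finitely many closed curves. Let $n(\mathbf x)$ be the number of them that enclose $\mathbf x$. Both factors of $(-1)^n\operatorname{sign}(\omega-c)$ change sign across each curve, so the product is constant on $K$ away from the curves.

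The points $P$ and $P'$ lie on open contours with values different from $c$, and these cannot cross the closed curves. Hence $n(P)=n(P')=0$. This is a contradiction, because $\omega-c$ has opposite signs at $P$ and $P'$.

The coarea formula gives

$$
\int dc\int_{K_1\cap\{\omega=c\}}|\mathbf J|\,ds=\int_{K_1}|\mathbf J||\nabla\omega|\lesssim D(m_1).
$$

We can therefore choose regular values $c_1$ and $c_2$ in the first and last thirds of $(\omega(P),\omega(P'))$ for which the inner integral is $\lesssim D(m_1)/q$.

For each of the two values, follow an open contour from $\partial K$ until it first meets $\partial K_1$. Join the two arcs into a closed curve by arcs of $\partial K$ and $\partial K_1$. On the joining arcs $d\psi=0$. Hence

$$
\Big|\oint\omega\,d\psi\Big|=(c_2-c_1)\,\big|\psi|_{\partial K}-\psi|_{\partial K_1}\big|\ge\frac q6\,(m_2-m_1),
$$

and (5) gives (9).

**Step 2.** Next we show that, for admissible $m$,

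$$
D(m)\lesssim F^2+q(m)\,j(m). \tag{10}
$$

Let $K$ be a core at level $m$. For almost every $c$, the boundary of $K\cap\{\omega>c\}$ consists of finitely many piecewise smooth closed curves. They are made of pieces of contours, where $\omega=c$, and pieces of $\partial K$, where $d\psi=0$. The left side of (5) vanishes on them.

With the boundary orientation, $\nabla^\perp\omega\cdot d\mathbf x$ has one sign on all the contour pieces. Therefore

$$
\int_{K\cap\{\omega=c\}}|\nabla\omega|\,ds\le\int_{K\cap\{\omega=c\}}|\mathbf f|\,ds+\oint_{\partial K}|\mathbf J|\,ds .
$$

Integrating over $c\in I_K$ and using Young's inequality, we get

$$
\int_{K\cap\{\omega\in I_K\}}|\nabla\omega|^2\le\int_K|\mathbf f|^2+2|I_K|\oint_{\partial K}|\mathbf J|\,ds .
$$

At the remaining levels, all contours that meet $K$ are closed. Their total contribution from all cores is at most $F^2$, by the first inequality in (7) with $W=0$. Summing over the cores proves (10).

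**Step 3.** We now iterate. Put $C=(\Gamma\mathcal E)^{1/2}$. By the divergence theorem,

$$
\int_{\{|\psi|=m\}}|\nabla\psi|\,ds\le\int_\Omega|\omega|\le C
$$

for every admissible $m$. Let $\mu=\kappa^{-1}(\sigma C)^{1/2}$, where $\kappa\in(0,1)$ will be fixed shortly.

Let $m_0$ be zero or admissible. The coarea formula and the Cauchy–Schwarz inequality give

$$
\int_{m_0}^{m_0+3\mu}j(m)\,dm=\int_{\{m_0<|\psi|<m_0+3\mu\}}|\mathbf J||\nabla\psi|\lesssim\big(D(m_0)\,\mu\,C\big)^{1/2}.
$$

So there are admissible levels $m_1\in(m_0,m_0+\mu)$ and $m_2\in(m_0+2\mu,m_0+3\mu)$ with $j(m_i)\lesssim(D(m_0)C/\mu)^{1/2}$.

For these levels $\sigma j(m_i)\lesssim\kappa(\sigma\mu D(m_0))^{1/2}$. Inequalities (9) and (10) then yield

$$
q(m_2)^2\lesssim\frac{\sigma D(m_0)}{\mu},\qquad D(m_2)\lesssim F^2+\kappa D(m_0). \tag{11}
$$

We fix $\kappa$ so small that $D(m_2)\le\frac12D(m_0)+\text{const}\cdot F^2$.

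Start from $m_0=0$ and use (6). After $O(\log(2+\mathcal E/\sigma))$ steps we have $D\lesssim F^2$. One further step gives a level $M$ with $q(M)^2\lesssim\sigma F^2/\mu$. Each step raises the level by at most $3\mu$, so (8) follows. ∎

## V. Thermal boundary layer and heat flux

We now turn this information into a bound on $w$ near the bottom plate. In this section $\|\cdot\|$ is the norm of $L^2(0,\Gamma)$ at a given height $z$.

**Proposition 2.** *Fix a time, an admissible level $M$, and lengths $0<\delta\le d\le1/4$. Put $q=q(M)$ and $L=1+\log(3d/\delta)$. Then*

$$
\frac1{\delta^3}\int_0^\delta\|w\|^2dz\lesssim\frac Ed+Ra\,(Ed)^{1/2}+a^2d+q^2L^3+M^{1/2}E^{3/4}\delta^{-7/4}. \tag{12}
$$

The proof occupies subsections A to C. We may assume $E>0$.

### A. A consequence of the no-slip condition

Let $y(z)=\|\psi\|^2$, and define

$$
g(z)=\int_0^\Gamma\psi\omega\,dx-\int_0^z\!\!\int_0^\Gamma\psi_z\,\omega\,dx\,dz' . \tag{13}
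$$

Formally $g=\int_0^z\!\int\psi\,\omega_z$, so $g$ is small when the vorticity is nearly constant in each eddy.

On the side walls $\psi=\psi_z=0$, and on the plate $\nabla\psi=0$. Integration by parts therefore gives

$$
y''=2\|\psi_z\|^2+2\|w\|^2+2\int\psi\omega\,dx,\qquad
2\int_0^z\!\!\int\psi_z\omega=\|\psi_z\|^2-\|w\|^2 .
$$

Combining the two identities, we obtain

$$
y''=3\|\psi_z\|^2+\|w\|^2+2g . \tag{14}
$$

Put $\zeta=z+\delta$, $\varphi=\psi/\zeta^2$ and $Y=\|\varphi\|^2$. Let $\eta\ge0$ be a smooth cutoff equal to $1$ on $[0,d]$ and to $0$ on $[2d,1]$, with $|\eta''|\lesssim d^{-2}$. For the weight $h=\eta\zeta^{-3}$, a direct calculation gives

$$
3h\|\psi_z\|^2-h''y=3\eta\zeta\|\varphi_z\|^2+6(\eta Y)'-\eta''\zeta Y .
$$

The terms of order $Y/\zeta$ have cancelled exactly. This is where the coefficient $3$ in (14) matters.

Multiply (14) by $h$ and integrate, using $y(0)=y'(0)=Y(0)=0$. The result is

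$$
\int_0^1\eta\big(3\zeta\|\varphi_z\|^2+\zeta^{-3}\|w\|^2\big)dz=\int_0^1\eta''\zeta Y\,dz-2\int_0^1hg\,dz . \tag{15}
$$

The no-slip condition also gives

$$
\|\psi_z\|^2\le zE,\qquad\|\psi\|^2\le z^3E,\qquad Y\le E/z . \tag{16}
$$

We define

$$
S^2=\frac Ed+\int_0^d\big(\zeta\|\varphi_z\|^2+\zeta^{-3}\|w\|^2\big)dz .
$$

The left side of (12) is at most $8S^2$. From (15) and (16),

$$
S^2\lesssim\frac Ed+\int_0^{2d}\zeta^{-3}|g|\,dz . \tag{17}
$$

The quantity $S$ controls the flow in the whole layer $z\le2d$. Let $\Lambda(z)=1+\log(3d/\zeta)$. For $z\le d$, integrating $\varphi_z$ from $z$ to $d$ and applying the Cauchy–Schwarz inequality gives $Y\lesssim S^2\Lambda$. Moreover $\psi_z=2\zeta\varphi+\zeta^2\varphi_z$. Using (16) for $d\le z\le2d$, we conclude that for all $z\le2d$

$$
\int_0^z\|\psi_z\|^2dz'\lesssim\zeta^3S^2\Lambda,\qquad\int_0^z\|\psi\|^2dz'\lesssim\zeta^5S^2\Lambda . \tag{18}
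$$

It remains to estimate $g$. We split

$$
\psi=\psi^\flat+\psi^\sharp,\qquad\psi^\flat=\max(-M,\min(\psi,M)).
$$

Accordingly $g=g^\flat+g^\sharp$, where $\psi$ is replaced in (13) by $\psi^\flat$ or by $\psi^\sharp$, and $\omega$ is left unchanged.

### B. The cores

The function $\psi^\sharp$ is Lipschitz and supported in $\mathcal K(M)$, and it vanishes on the boundary of each core. Hence

$$
g^\sharp(z)=\sum_K\int_{K\cap\{z'<z\}}\psi^\sharp\,\omega_z .
$$

Fix $z$ and a number $W>0$. For each core $K$, let $\Phi_K(c)$ be the measure of the part of $I_K\cup[-W,W]$ that lies below $c$. Then $0\le\Phi_K\le q+2W$. Write

$$
\omega=\Phi_K(\omega)+\big(\omega-\Phi_K(\omega)\big).
$$

For the first part we integrate by parts in $z$. After summing over the cores, its contribution is at most

$$
(q+2W)\Big(\int_0^\Gamma|\psi|\,dx+\int_0^z\!\!\int_0^\Gamma|\psi_z|\Big)\le2(q+2W)\int_0^z\!\!\int_0^\Gamma|\psi_z| .
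$$

The gradient of the second part vanishes almost everywhere on $\{\omega\in I_K\cup[-W,W]\}$ and equals $\nabla\omega$ elsewhere. By the definition of $I_K$, it therefore vanishes almost everywhere in $K$ outside $\mathcal C_W$. We estimate its contribution by the Cauchy–Schwarz inequality and (7).

With (18), the two parts together give

$$
|g^\sharp(z)|\lesssim S\Lambda^{1/2}\zeta^2\Big[q+W+\zeta^{1/2}\Big(\frac{Ra\,E^{1/2}}{W}+a\Big)\Big].
$$

We are free to choose $W$ separately at each height, and we take $W=(Ra^2E\zeta)^{1/4}$. For $\beta=1/4$ and $\beta=1/2$ we have

$$
\int_0^{2d}\zeta^{\beta-1}\Lambda^{1/2}dz\lesssim d^\beta,\qquad\int_0^{2d}\zeta^{-1}\Lambda^{1/2}dz\lesssim L^{3/2}.
$$

It follows that

$$
\int_0^{2d}\zeta^{-3}|g^\sharp|\,dz\lesssim S\Big[(Ra^2Ed)^{1/4}+a\,d^{1/2}+qL^{3/2}\Big]. \tag{19}
$$

### C. The streamlines outside the cores

For $g^\flat$ we use only that $|\psi^\flat|\le M$. Fix $z\le2d\le1/2$. Let $\theta(z')$ equal $1$ on $[0,z]$, decrease linearly to $0$ on $[z,2z]$, and vanish afterwards.

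Since $|\nabla\psi^\flat|^2=\nabla\psi^\flat\cdot\nabla\psi$, an integration by parts and (16) give

$$
\int_\Omega\theta|\nabla\psi^\flat|^2=-\int_\Omega\psi^\flat(\theta\omega+\theta'\psi_z)\lesssim M(zE)^{1/2}.
$$

We also have $\|\psi^\flat\|^2\le M\int|\psi|\,dx\lesssim Mz^{3/2}E^{1/2}$. Applying the Cauchy–Schwarz inequality to the two terms of (13), we find

$$
|g^\flat(z)|\lesssim M^{1/2}E^{1/4}\big(z^{3/4}\|\omega\|+z^{1/4}E^{1/2}\big).
$$

Since $\int_0^1\|\omega\|^2dz=E$, this yields

$$
\int_0^{2d}\zeta^{-3}|g^\flat|\,dz\lesssim M^{1/2}E^{3/4}\delta^{-7/4}. \tag{20}
$$

Insert (19) and (20) into (17), and absorb the factor $S$ by Young's inequality. This proves Proposition 2. ∎

### D. Proof of the Theorem

We may assume $A<\infty$. Put $\ell=\log(2+Ra/\sigma)$. Suppose that $Nu$ exceeds $C_*$ times the right side of (4), where $C_*$ is a large constant to be chosen. We take

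$$
\delta=\frac2{Nu},\qquad d=\frac{b\,Ra}{Nu^3},
$$

where the constant $b$ will be fixed before $C_*$. By (3), $\delta\le d$ if $b$ is large. Since $Nu\ge C_*Ra^{2/5}$, we have $d\le1/4$ if $C_*$ is large.

The second relation in (2) and the Cauchy–Schwarz inequality give

$$
Nu^4\lesssim\Big\langle\delta^{-3}\int_0^\delta\|w\|^2dz\Big\rangle . \tag{21}
$$

At each time we apply Proposition 1 with $\mathcal E=E+Ra\,Nu$. The resulting level $M$ satisfies

$$
q^2\lesssim\sigma^{1/2}(Ra\,Nu)^{-1/4}(Ra^2+a^2),\qquad
M^{1/2}E^{3/4}\lesssim\sigma^{1/4}\ell^{1/2}(Ra\,Nu)^{7/8}\,\frac{\mathcal E}{Ra\,Nu}.
$$

In the second estimate we used (3) and the inequality $x^{7/8}(1+\log x)^{1/2}\lesssim x$ for $x=\mathcal E/(Ra\,Nu)\ge1$.

We insert these bounds into (12) and average in time, using $\langle E\rangle\lesssim Ra\,Nu$ and Jensen's inequality. With (21), we obtain

$$
Nu^4\lesssim\frac{Nu^4}{b}+b^{1/2}\frac{Ra^2}{Nu}+b\,\frac{Ra\,A^2}{Nu^3}
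+\sigma^{1/4}\ell^{1/2}Ra^{7/8}Nu^{21/8}+\frac{\sigma^{1/2}(Ra^2+A^2)L^3}{(Ra\,Nu)^{1/4}} . \tag{22}
$$

Fix $b$ large enough to absorb the first term. Then $L\lesssim\log(2+Ra)$.

Our supposition on $Nu$ implies

$$
Ra^2\le(Nu/C_*)^5,\qquad Ra\,A^2\le(Nu/C_*)^7,\qquad\sigma^{1/4}\ell^{1/2}Ra^{7/8}\le(Nu/C_*)^{11/8}. \tag{23}
$$

The second, third and fourth terms of (22) are therefore $\lesssim Nu^4/C_*$.

For the last term, (23) and $\ell\ge1$ give $\sigma^{1/2}\le C_*^{-1}Nu^{11/4}Ra^{-7/4}$ and $A^2\le Nu^7/Ra$. So this term is

$$
\lesssim\frac{Nu^4}{C_*}\big(Nu^{-3/2}+Nu^{11/2}Ra^{-3}\big)L^3\lesssim\frac{Nu^4}{C_*}\,Ra^{-1/4}L^3\lesssim\frac{Nu^4}{C_*},
$$

where we used $Ra^{2/5}\le Nu\lesssim Ra^{1/2}$.

Thus $Nu^4\lesssim Nu^4/C_*$, which is impossible if $C_*$ is large enough. This proves (4). ∎

## VI. Conclusions

The main result of this paper is the bound (4) for a cell with rigid plates. It replaces a hypothesis on the boundary layer by an inequality derived from the Boussinesq equations. For $Ra\ge2$ it has the following consequences.

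1. Let $\beta>0$ and $Pr\le Ra^{-3/4-\beta}$. Then every steady flow satisfies
$$Nu\lesssim Ra^{2/5}+Ra^{1/2-2\beta/11}(\log Ra)^{4/11},$$
with a constant that may also depend on $\beta$. Such flows cannot attain the exponent $1/2$, whatever the number and shape of their eddies.

2. If $Pr\le Ra^{-13/10}(\log Ra)^{-2}$, every steady flow satisfies $Nu\lesssim Ra^{2/5}$. Equivalently, the thermal boundary layer thickness $\lambda\sim1/Nu$ is at least of order $Ra^{-2/5}$. The same holds for time-dependent flows with $A\lesssim Ra^{9/10}$. In this regime rigid plates obey the bound proved in [5] for free-slip plates.

3. In the range of item 1, a time-dependent flow can have $Nu\gtrsim Ra^{1/2}$ at large $Ra$ only if $A\gtrsim Ra^{5/4}$. Its root mean square acceleration must then exceed the buoyancy acceleration by a factor of order $Ra^{1/4}$ or more.

We have not shown that any exponent in (4) is sharp, and we have derived neither the $2/7$ law nor Spiegel's law. The restriction on $Pr$ comes from Proposition 1, where the circulation of a single streamline is bounded by the total vorticity of the cell. A local version of that estimate might widen the range. Removing the term in $A$ would require control of the vorticity that an unsteady flow carries away from the plates, and this remains open.
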